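\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{IntroTheorem}{Theorem}
\renewcommand{\theIntroTheorem}{\Alph{IntroTheorem}}
\newtheorem{IntroCorollary}[IntroTheorem]{Corollary}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}{Claim}[Theorem]
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[A determinant proof of Bogomolov's conjecture]
{A determinant proof of Bogomolov's conjecture \\ over finitely generated fields}
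\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Moriwaki's theorem that Bogomolov's conjecture holds
for arithmetic heights over finitely generated fields of characteristic zero.
The product formula, applied to an interpolation determinant, takes the place
of equidistribution. The number field case is not assumed. We also give a short
proof of Northcott's theorem for these heights.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Consider a finitely generated extension $K$ of $\QQ$, of transcendence degree
$d$. A \emph{polarization} $\ov B=(B;\ov H_1,\dots,\ov H_d)$ of $K$ consists of a
normal projective model $B$ of $K$ over $\ZZ$ and $d$ nef hermitian line bundles
on $B$. It is \emph{big} if each $\ov H_i$ is big. Moriwaki \cite{Mo} attached
to $\ov B$ height functions $h_L^{\ov B}$ on projective varieties and canonical
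heights $\hat h_L^{\ov B}$ on abelian varieties; the definitions are recalled in
\S\ref{sec:heights}. His main results are the following two theorems.

\begin{IntroTheorem}[cf. Theorem~\ref{thm:northcott}]\label{thm:A}
Suppose that $\ov B$ is big. Let $L$ be an ample line bundle on a projective
variety $X$ over $K$. A subset of $X(\ov K)$ on which both $h_L^{\ov B}(x)$ and
$[K(x):K]$ are bounded is finite.
\end{IntroTheorem}

\begin{IntroTheorem}[cf. Theorem~\ref{thm:bogomolov}]\label{thm:B}
Suppose that $\ov B$ is big. Let $L$ be a symmetric ample line bundle on an
abelian variety $A$ over $K$, and let $X\subseteq A_{\ov K}$ be an irreducible
closed subvariety. Suppose that, for every $\epsilon>0$, the points
$x\in X(\ov K)$ with $\hat h_L^{\ov B}(x)\le\epsilon$ are Zariski dense in $X$.
Then $X$ is the translate of an abelian subvariety by a torsion point.
\end{IntroTheorem}

Theorem~\ref{thm:B} contains Raynaud's solution \cite{Ray} of the
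Manin--Mumford conjecture.

\begin{IntroCorollary}[cf. Corollary~\ref{cor:raynaud}]\label{cor:C}
In a complex abelian variety, the Zariski closure of a set of torsion points is
a finite union of translates of abelian subvarieties by torsion points.
\end{IntroCorollary}

For $d=0$, Theorem~\ref{thm:B} is due to Ullmo \cite{Ul} and Zhang
\cite{ZhEqui}, who deduced it from the equidistribution theorem of \cite{SUZ}.
Moriwaki followed their method, after extending to $K$ the inequalities on
successive minima and the equidistribution theorem. Chen and Moriwaki \cite{CM}
later proved a version over adelic curves, again by equidistribution; the recent
work of Lin, Lu and Yap \cite{LLY} refers to this proof when archimedean places
are present. Over number fields there is also a quantitative proof by
diophantine approximation, due to David and Philippon \cite{DP1,DP2}.

Our proof compares two exponents. Put $Y=X-X$, $e=\dim X$ and $n=\dim Y$, and
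take many points of $X$. At each complex place, the box principle shows that a
proportion $\gg r^{2e}$ of their differences lies within distance $r$ of the
origin. If the points are small and in general position, the product formula
for a determinant allows a proportion of only about $r^{2n}$. Thus $n=e$, which
means that $X$ is a coset. The constants in the local estimates may depend on
the place in an arbitrary way, because the places are put together by Fatou's
lemma. For this reason the general case is no harder than the case $d=0$.

The argument needs no equidistribution theorem, no heights of subvarieties of
$A$, no integral models of $A$, and no auxiliary polarization with vanishing
self-intersection. The reduction to a trivial stabilizer and the study of the
maps $X^m\to A^{m-1}$ also disappear. In contrast with \cite{DP1,DP2}, no
auxiliary function is constructed; on the other hand, we do not obtain their
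explicit bounds. Arakelov theory enters only in the definition of the heights
and in Theorem~\ref{thm:A}. There we use the formal properties of intersection
numbers and the fact, which follows from Zhang's work \cite{ZhPos}, that nef
bundles have nonnegative intersection numbers. This fact is what makes the
weights in the definition of the height nonnegative. It is elementary for $d=0$
and for the polarizations needed in Corollary~\ref{cor:C}.

The closest earlier work is that of David and Philippon. We owe to it the
strategy of stretching the embedding by $y\mapsto(y,Ny)$ and gaining at an
archimedean place through estimates for theta functions. The passage to
differences of points is common to \cite{Ul,ZhEqui,DP1}, and the box principle at
a complex place is familiar from elliptic curves \cite{HS}. Interpolation
determinants come from Laurent \cite{Lau}, and determinants of sections at small
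points are used by Baker \cite{Ba}, Looper \cite{Lo} and Looper--Yap \cite{LY}.
Our contribution is the short route through Lemma~\ref{lem:det} and the averaging
argument of Proposition~\ref{prop:coset}. For Theorem~\ref{thm:A} we keep two
ideas of \cite[\S4]{Mo}, namely comparison with a product of projective lines and
an inequality of Mahler's type. We apply them directly to a minimal polynomial,
so that points of all degrees are treated at once.

\section{Heights and the product formula}\label{sec:heights}

This section recalls the definitions of \cite{Mo} in the form that we need. See
also \cite[\S1]{BPS}.

\subsection{Intersection numbers}
An \emph{arithmetic variety} is an integral scheme, flat and projective over
$\ZZ$. Hermitian line bundles are $C^\infty$ and are written additively. We call
$\ov L$ \emph{nef} if $c_1(\ov L)$ is semipositive and $\ov L$ has nonnegative
degree on every integral closed subscheme of dimension one. We call it
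\emph{effective} if it has a nonzero section of supremum norm at most $1$. It is
\emph{big} if $L_\QQ$ is big and a positive multiple of $\ov L$ has a nonzero
section of supremum norm less than $1$.

For an integral closed subscheme $V$ of dimension $k+1$ of an arithmetic variety,
there is an intersection number $(\ov L_0\cdots\ov L_k\mid V)$; see
\cite[\S\S2--3]{BGS}. It is symmetric and multilinear, and it satisfies the
projection formula
$(f^*\ov L_0\cdots f^*\ov L_k\mid V)=(\ov L_0\cdots\ov L_k\mid f_*V)$.
If $V$ lies over a prime $p$, it is $\log p$ times the usual intersection number
over $\mathbb F_p$. If $V$ is flat over $\ZZ$ and $s$ is a nonzero rational
section of $L_0$ on $V$, then
\begin{multline}\label{eq:induction}
(\ov L_0\cdots\ov L_k\mid V)
=\sum_\Gamma\ord_\Gamma(s)\,(\ov L_1\cdots\ov L_k\mid\Gamma)\\
-\int_{V(\CC)}\log\|s\|\;c_1(\ov L_1)\wedge\dots\wedge c_1(\ov L_k),
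\end{multline}
the sum being over the prime divisors of $V$. Moreover,
\begin{equation}\label{eq:positive}
(\ov L_0\cdots\ov L_k\mid V)\ge0
\end{equation}
whenever $\ov L_1,\dots,\ov L_k$ are nef and $\ov L_0$ is nef or effective on $V$.

We recall why \eqref{eq:positive} holds. Over a prime it is Kleiman's theorem,
so let $V$ be flat. By \eqref{eq:induction} and induction on $k$, the inequality
holds if $\ov L_0$ is effective. Next let $\ov G$ be the bundle $\OO(1)$ of a
projective embedding of $V$, with the Fubini--Study norm divided by $2$. It is
nef and big, and it gives every point of $V(\ov\QQ)$ height at least $\log2$.
By \cite[Theorems~1.4 and~5.2]{ZhPos}, a nef bundle that is ample on $V_\QQ$, and
whose height function has a positive lower bound on $V(\ov\QQ)$, has an effective
positive multiple. If $\ov L_0$ is nef, apply this to $j\ov L_0+\ov G$, divide
by $j$, and let $j\to\infty$. For nef bundles generated by sections of norm at
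most $1$, the induction alone suffices.

\subsection{Height functions}
Fix a polarization $\ov B$ of $K$, and omit it from the notation for heights. In
\cite{Mo} the $\ov H_i$ may be $\QQ$-line bundles. Clearing denominators only
rescales the heights, so we assume that they are line bundles.

Let $\Omega$ be the set of embeddings $\sigma:K\to\CC$. It is the complement in
$B(\CC)$ of countably many nowhere dense algebraic subsets, and it carries the
finite measure
\[
\mu=c_1(\ov H_1)\wedge\dots\wedge c_1(\ov H_d)\ge0,
\]
which is the counting measure if $d=0$. The total mass is the intersection
number of the nef bundles $(H_i)_\QQ$. Hence
\begin{equation}\label{eq:mass}
\mu(\Omega)>0\qquad\text{if $\ov B$ is big,}
\end{equation}
because, by Kodaira's lemma, a multiple of each $(H_i)_\QQ$ is then the sum of an
ample and an effective class.

Let $E/K$ be a finite extension, and let $V\to B$ be a normal arithmetic variety
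with function field $E$. For a prime divisor $\Gamma$ of $V$, put
\[
|\cdot|_\Gamma=\exp(-\ord_\Gamma(\cdot)),\qquad
a_\Gamma=\frac{(\ov H_1\cdots\ov H_d\mid\Gamma)}{[E:K]}\ge0 .
\]
We write $\|x\|$ and $\|x\|_\Gamma$ for the maximum norms of a coordinate vector,
and $\tau\mid\sigma$ for an embedding $\tau:E\to\CC$ extending $\sigma$. For
$x\in E^{m+1}\setminus\{0\}$, set
\begin{equation}\label{eq:height}
h(x)=\sum_\Gamma a_\Gamma\log\|x\|_\Gamma
+\int_\Omega\frac1{[E:K]}\sum_{\tau\mid\sigma}\log\|x^\tau\|\,d\mu(\sigma).
\end{equation}
For $m=0$ this is zero, by \eqref{eq:induction} with $\ov L_0$ trivial. That is
the \emph{product formula}. By the projection formula, $h(x)$ is independent of
$E$ and $V$. So $h$ is a nonnegative function on $\PP^m(\ov K)$. If $V$ is chosen
so that $x$ extends to a morphism $V\to\PP^m_\ZZ$, then \eqref{eq:height} is the
expansion \eqref{eq:induction} of
$(x^*\ov{\OO(1)}\cdot\ov H_1\cdots\ov H_d\mid V)/[E:K]$, where $\OO(1)$ has the
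continuous metric defined by the maximum norm. This is the intersection-theoretic
form of the definition in \cite{Mo}.

The rest of the construction is as over number fields
\cite[Chapters~4 and~5]{La}. If a line bundle $L$ on a projective variety over
$K$ is generated by sections $s=(s_0,\dots,s_m)$, put $h_L(x)=h(s(x))$. The
members of a second generating system $s'$ satisfy monic homogeneous equations
over $K[s_0,\dots,s_m]$. The triangle inequality at each place then gives
$h(s'(x))\le h(s(x))+O(1)$, and the converse follows by symmetry. Since
$h(x\otimes x')=h(x)+h(x')$, we obtain a function $h_L$ modulo $O(1)$ for every
$L$. It is additive in $L$, compatible with pull-back, and bounded below if $L$
is ample. For symmetric $L$ on an abelian variety, the theorem of the cube shows
that
\[
\hat h_L(x)=\lim_{j\to\infty}4^{-j}h_L(2^jx)=h_L(x)+O(1)
\]
is a quadratic form. It is nonnegative if $L$ is ample.

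If $K$ is replaced by a finite extension $K'$, and $\ov B$ by its pull-back to the
normalization of $B$ in $K'$, then all heights are multiplied by $[K':K]$, and a
big polarization remains big.

\subsection{Liouville's inequality}
Let $P$ be a polynomial with integer coefficients in $l$ sets of $m+1$ variables,
homogeneous of degree $D$ in each set. For
$x=(x_1,\dots,x_l)\in\PP^m(\CC)^l$, put
\[
\|P\|(x)=\frac{|P(x_1,\dots,x_l)|}{\|x_1\|^D\cdots\|x_l\|^D}.
\]

\begin{Lemma}\label{lem:liouville}
If $x\in\PP^m(E)^l$ and $P(x)\ne0$, then
\[
\int_\Omega\frac1{[E:K]}\sum_{\tau\mid\sigma}\log\|P\|(x^\tau)\,d\mu(\sigma)
\ge-D\sum_{j=1}^l h(x_j).
\]
\end{Lemma}

\begin{proof}
By the product formula for $P(x)$, the left side minus the right side is
\[
\sum_\Gamma a_\Gamma\Big(D\sum_j\log\|x_j\|_\Gamma-\log|P(x)|_\Gamma\Big).
\]
Each term is nonnegative by the ultrametric inequality.
\end{proof}

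\section{Northcott's theorem by minimal polynomials}

Give $\OO(1)$ on $\PP^1_\ZZ$ the Fubini--Study norm divided by $4$. This is a nef
bundle $\ov\OO$, whose curvature form $\omega$ has mass $1$. Let
$\ov\OO_0,\dots,\ov\OO_d$ be its pull-backs to $(\PP^1_\ZZ)^{d+1}$, and let
$u_0,\dots,u_d$ be the affine coordinates.

\begin{Lemma}\label{lem:hypersurface}
Let $\Phi\in\ZZ[u_0,\dots,u_d]$ be nonconstant and irreducible, of degree
$\delta_i$ in $u_i$, and let $|\Phi|_\infty$ be the largest absolute value of its
coefficients. Let $Z$ be the closure of $\{\Phi=0\}$ in $(\PP^1_\ZZ)^{d+1}$. Then
\[
(\ov\OO_0\cdots\ov\OO_d\mid Z)\ge\log|\Phi|_\infty+(\delta_0+\dots+\delta_d)\log2 .
\]
\end{Lemma}

\begin{proof}
The divisor of the rational function $\Phi$ is $Z-\sum\delta_iZ_i$, where
$Z_i=\{u_i=\infty\}$. On $Z_i$ the bundle $\ov\OO_i$ has a generator of constant
norm $1/4$, so $(\ov\OO_0\cdots\ov\OO_d\mid Z_i)=\log4$ by \eqref{eq:induction}.
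Applying \eqref{eq:induction} to $\Phi$, as a section of the trivial bundle, we get
\[
(\ov\OO_0\cdots\ov\OO_d\mid Z)=\sum_i\delta_i\log4
+\int_{\CC^{d+1}}\log|\Phi|\;\omega(u_0)\wedge\dots\wedge\omega(u_d).
\]
By Jensen's formula,
\[
\int_\CC\log|u-\beta|\,\omega(u)=\tfrac12\log(1+|\beta|^2)\ge\log\max\{1,|\beta|\}.
\]
Hence each coefficient of a polynomial $f=a\prod_{j=1}^\delta(u-\beta_j)$ has
absolute value at most $2^\delta\exp\int\log|f|\,\omega$. Using this in one
variable after another, we see that the integral of $\log|\Phi|$ is at least
$\log|\Phi|_\infty-\sum\delta_i\log2$.
\end{proof}

\begin{Theorem}\label{thm:northcott}
Suppose that $\ov B$ is big, and let $L$ be an ample line bundle on a projective
variety $X$ over $K$. A subset of $X(\ov K)$ on which both $h_L(x)$ and
$[K(x):K]$ are bounded is finite.
\end{Theorem}

\begin{proof}
Embed $X$ by a power of $L$. Since $h(x_i:x_j)\le h(x_0:\dots:x_m)$ for
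$x_i\neq0$, it suffices to treat elements $\alpha\in\ov K$ for which
$h(1:\alpha)$ and $[K(\alpha):K]$ are bounded.

Fix a transcendence basis $z_1,\dots,z_d$ of $K$ over $\QQ$. After a birational
modification of $B$, which does not change $h$, each $z_i$ is a morphism
$B\to\PP^1_\ZZ$. Put $\ov M_i=z_i^*\ov\OO$. There are positive integers $\nu_i$
such that $\nu_i\ov H_i-\ov M_i$ is effective. Indeed, by Kodaira's lemma some
$jH_i-M_i$ with $j>0$ has a nonzero section, and we may multiply it by a high
power of a nonzero section of norm less than $1$ of a multiple of $\ov H_i$.

Given $\alpha$, take a normal model $V\to B$ of $K(\alpha)$ on which $\alpha$ is a
morphism to $\PP^1_\ZZ$, and put $\ov M_0=\alpha^*\ov\OO$. Replacing $\ov M_i$ by
$\nu_i\ov H_i$ for $i=1,\dots,d$ in turn, we obtain from \eqref{eq:positive}
\begin{align*}
(\ov M_0\cdots\ov M_d\mid V)
&\le\nu_1\cdots\nu_d\,(\ov M_0\cdot\ov H_1\cdots\ov H_d\mid V)\\
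&\le\nu_1\cdots\nu_d\,[K(\alpha):K]\,\big(h(1:\alpha)+2\mu(\Omega)\big).
\end{align*}
The second step uses \eqref{eq:induction} and the inequality
$\log(4\sqrt{1+|u|^2})\le\log\max\{1,|u|\}+2$.

Let $\Phi$ be the irreducible integer polynomial, unique up to sign, with
$\Phi(\alpha,z_1,\dots,z_d)=0$. The morphism $(\alpha,z_1,\dots,z_d)$ maps $V$
generically finitely onto the corresponding divisor $Z$. By the projection
formula, $(\ov M_0\cdots\ov M_d\mid V)$ is a positive integer multiple of
$(\ov\OO_0\cdots\ov\OO_d\mid Z)$. Lemma~\ref{lem:hypersurface} therefore bounds
the degrees and the coefficients of $\Phi$. So $\alpha$ is a root of one of
finitely many nonzero polynomials $\Phi(u_0,z_1,\dots,z_d)\in K[u_0]$.
\end{proof}

\section{Two estimates on complex abelian varieties}

In this section $A\subseteq\PP^m_\CC$ is a complex abelian variety, and
subvarieties are closed and irreducible. Write $A(\CC)=\CC^g/\Lambda$. Let $|z|$
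be the euclidean norm on $\CC^g$. For $y\in A(\CC)$, let $|y|$ be the least norm
of a representative of $y$.

\begin{Lemma}\label{lem:box}
Let $X\subseteq A$ be a subvariety of dimension $e$. There are $c,r_0>0$ with the
following property. If $0<r\le r_0$, $l\ge2$ and $x_1,\dots,x_l\in X(\CC)$, then
among the ordered pairs $(a,b)$ with $a\ne b$, the proportion satisfying
$|x_a-x_b|\le r$ is at least $cr^{2e}-1/l$.
\end{Lemma}

\begin{proof}
The $2e$-dimensional volume of $X(\CC)$ is finite. By Lelong's inequality, an
analytic subset of pure dimension $e$ of a euclidean ball of radius $\rho$,
passing through the center, has volume at least $\pi^e\rho^{2e}/e!$; see
\cite[\S\S14--15]{Ch} for both facts. So, for small $r$, a maximal family of
disjoint open balls of radius $r/4$ centered on $X(\CC)$ has
$Q\le c^{-1}r^{-2e}$ members, with $c>0$ independent of $r$. The concentric balls
of radius $r/2$ cover $X(\CC)$. Assign each index $a$ to one of them that contains
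$x_a$. By the Cauchy--Schwarz inequality, at least $l^2/Q-l$ ordered pairs of
distinct indices are assigned to a common ball. There are fewer than $l^2$ pairs
in all.
\end{proof}

Let $N,D,R$ be positive integers, and let $P_1,\dots,P_R$ be monomials of bidegree
$(D,D)$ in two sets of $m+1$ variables. For $y=(y_1,\dots,y_R)\in A^R$, consider
\begin{equation}\label{eq:delta}
\Delta(y)=\det\big(P_i(y_j,Ny_j)\big)_{1\le i,j\le R}.
\end{equation}
This is an integer polynomial in the coordinates of the $2R$ points $y_j$ and
$Ny_j$, homogeneous of degree $D$ in each point. As before, $\|\Delta\|(y)$ is its
absolute value when all $2R$ coordinate vectors have maximum norm $1$. The entries
of the matrix then have absolute value at most $1$, so $\|\Delta\|\le R!$. We
improve this bound when many $y_j$ are near the origin.

\begin{Lemma}\label{lem:det}
Let $Y\subseteq A$ be a subvariety of dimension $n$. There are $C,r_0>0$,
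independent of $N,D,R$ and the $P_i$, with the following property. Let
$1/N\le r\le r_0$ and $y\in Y(\CC)^R$, and let $k$ be the number of indices $j$
with $|y_j|\le r$. Then, for every integer $T\ge1$,
\[
\log\|\Delta\|(y)\le\log R!-k\,(T-CDN^2r^2)+CT^{n+1}.
\]
\end{Lemma}

\begin{proof}
All constants below depend only on $Y\subseteq A\subseteq\PP^m_\CC$ and on the
uniformization. The embedding of $A$ is given by a vector of theta functions
$\Theta:\CC^g\to\CC^{m+1}\setminus\{0\}$. By the Appell--Humbert theorem
\cite[\S\S2--3]{Mu}, we may choose $\Theta$ so that $\log\|\Theta(z)\|$ is the sum
of a hermitian form in $z$ and a continuous $\Lambda$-periodic function. Thus
\begin{equation}\label{eq:theta}
\big|\log\|\Theta(z)\|\big|\le C_1(1+|z|^2)\qquad(z\in\CC^g).
\end{equation}

Choose linear forms $\ell_0,\dots,\ell_g$ on $\PP^m$, with $\ell_0$ nonzero at the
origin of $A$, such that $t=(\ell_1/\ell_0,\dots,\ell_g/\ell_0)$ is a local
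coordinate system on $A$ centered at the origin. The change of coordinates between
$z$ and $t$ is biholomorphic. So there are $b\ge1$ and $r_0>0$ such that, for
$r\le r_0$, the following closed balls lie in the chart and satisfy
\[
\{|z|\le r\}\subseteq\{|t|\le br\}\subseteq\{|t|\le3br\}\subseteq\{|z|\le3b^2r\}.
\]
On the ball $|t|\le3br$, put
\[
f_i(t)=P_i\big(\Theta(z),\Theta(Nz)\big),\qquad
w(t)=\|\Theta(z)\|^D\,\|\Theta(Nz)\|^D .
\]
Since $Nr\ge1$, the estimate \eqref{eq:theta} gives
\[
|f_i|\le w,\qquad W^{-1}\le w\le W,\qquad\text{where } W=\exp(C_2DN^2r^2).
\]
Write $f_i=p_i+\rho_i$, where $p_i$ is the part of degree less than $T$ of the
Taylor series in $t$. For $|t|\le br$, apply Cauchy's inequality to
$\zeta\mapsto f_i(\zeta t)$ on $|\zeta|\le3$. It bounds the homogeneous part of
degree $\nu$ of $f_i(t)$ by $3^{-\nu}W$. Hence
\begin{equation}\label{eq:taylor}
|p_i|/w\le2W^2,\qquad|\rho_i|/w\le2W^2\exp(-T)\qquad(|t|\le br).
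\end{equation}

Now consider the normalized matrix defining $\|\Delta\|(y)$. For each of the $k$
points with $|y_j|\le r$, put $t_j=t(y_j)$. The $j$-th column may be taken to be
\[
\big(p_i(t_j)/w(t_j)\big)_i+\big(\rho_i(t_j)/w(t_j)\big)_i ,
\]
the sum of a \emph{polynomial column} and a \emph{remainder column}. Each $p_i$
is the quotient by $\ell_0^T$ of a form of degree $T$ on $\PP^m$. The rank of the
matrix $(p_i(t_j))$ is therefore at most the value at $T$ of the Hilbert function
of $Y$, which is at most $C_3T^n$.

Expand the determinant by linearity in these $k$ columns. Among the $2^k$
resulting determinants, those with more than $C_3T^n$ polynomial columns vanish.
Each of the others has at least $k-C_3T^n$ remainder columns. The entries in the
$R-k$ untouched columns have absolute value at most $1$, so \eqref{eq:taylor}
yields
\[
\|\Delta\|(y)\le2^k\,R!\,(2W^2)^k\exp\big(-T(k-C_3T^n)\big).
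\]
Since $DN^2r^2\ge1$, the lemma holds with $C=\max\{2C_2+2,\,C_3\}$.
\end{proof}

\section{Proof of Bogomolov's conjecture}

We return to the field $K$ with its polarization $\ov B$. Let $L$ be a symmetric
ample line bundle on an abelian variety $A$ over $K$, and let
$X\subseteq A_{\ov K}$ be an irreducible closed subvariety. We say that $X$ has
\emph{dense small points} if $\{x\in X(\ov K)\mid\hat h_L(x)\le\epsilon\}$ is
Zariski dense in $X$ for every $\epsilon>0$. After a finite extension of $K$, we
may and do assume that $X$ is defined over $K$. Let $Y=X-X$ be the image of
$X\times X$ under subtraction. It is a geometrically irreducible closed subvariety
of $A$.

\begin{Proposition}\label{prop:coset}
If $\mu(\Omega)>0$ and $X$ has dense small points, then $\dim Y=\dim X$.
\end{Proposition}

\begin{proof}
Put $e=\dim X$ and $n=\dim Y$. Clearly $n\ge e$; suppose that $n\ge e+1$.
Replacing $L$ by a power, we may assume that it defines an embedding
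$A\subseteq\PP^m_K$. Fix $c_0$ with $h\le\hat h_L+c_0$ on $A(\ov K)$. For each
integer $q\ge2$ we construct a function $F_q$ on $\Omega$.

First we choose the parameters. Put
\[
r=q^{-n},\qquad N=r^{-(e+1)}.
\]
For $D\ge1$, let $R$ be the dimension of the space of forms of bidegree $(D,D)$
restricted to the graph $\{(y,Ny)\mid y\in Y\}\subseteq\PP^m\times\PP^m$. Since
$[N]^*L\simeq L^{\otimes N^2}$, this graph has degree $(1+N^2)^n\deg Y$ in the
Segre embedding. So $R\sim(1+N^2)^n\deg(Y)D^n/n!$ as $D\to\infty$, and we can fix
$D$ so large that
\begin{equation}\label{eq:D}
(DN^2)^n\le n!\,R,\qquad\log R\le D .
\end{equation}
Let $T$ be the integer $qDN^2r^2=qDr^{-2e}$. Because $n\ge e+1$, we have
\[
T^n\le n!\,q^nr^{2n}R=n!\,r^{2n-1}R\le n!\,r^{2e+1}R .
\]
Together with $qr\le1$ and $n!\,R\ge N^2$, this gives
\begin{equation}\label{eq:parameters}
Tr^{2e}=qD,\qquad T^{n+1}\le n!\,DR,\qquad Rr^{2e}\ge q^{2n}/n! .
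\end{equation}

Next we choose the points. Take monomials $P_1,\dots,P_R$ of bidegree $(D,D)$ that
are linearly independent on the graph. Then the determinant $\Delta$ of
\eqref{eq:delta} does not vanish identically on $Y^R$. For
$x=(x_1,\dots,x_{2R})\in X^{2R}$ and a permutation $\gamma$ of $\{1,\dots,2R\}$,
put
\[
y_\gamma=\big(x_{\gamma(1)}-x_{\gamma(2)},\ \dots,\
x_{\gamma(2R-1)}-x_{\gamma(2R)}\big)\in Y^R .
\]
Each map $x\mapsto y_\gamma$ is surjective, and $X^{2R}$ is geometrically
irreducible. So the conditions $\Delta(y_\gamma)\ne0$, for all $\gamma$, define a
nonempty open subset of $X^{2R}$. A product of Zariski dense subsets of $X(\ov K)$
is Zariski dense. Hence this open subset contains a point $x$ with
$\hat h_L(x_a)\le N^{-2}$ for all $a$. Fix such an $x$, rational over a finite
extension $E$ of $K$, and define
\[
F_q(\sigma)=\frac1{DR}\cdot\frac1{[E:K]\,(2R)!}
\sum_{\tau\mid\sigma}\sum_\gamma\log\|\Delta\|(y_\gamma^\tau)
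\qquad(\sigma\in\Omega).
\]
This function is integrable, and $F_q\le1$ because $\log R!\le R\log R\le DR$.

\begin{Claim}\label{claim:lower}
For every $q$, we have $\int_\Omega F_q\,d\mu\ge-2(4+c_0)$.
\end{Claim}

The parallelogram law gives $\hat h_L(x_a-x_b)\le4N^{-2}$. So $h\le4+c_0$ at both
$x_a-x_b$ and $N(x_a-x_b)$. Apply Lemma~\ref{lem:liouville}, with $l=2R$, to each
$\Delta(y_\gamma)$, and average over $\gamma$. This proves the claim.

\begin{Claim}\label{claim:upper}
For every $\sigma\in\Omega$, we have $F_q(\sigma)\to-\infty$ as $q\to\infty$.
\end{Claim}

Fix $\sigma$. Base change by $\sigma$ gives complex varieties
$X_\sigma,Y_\sigma\subseteq A_\sigma\subseteq\PP^m_\CC$. Let $c$ and $C$ be the
constants of Lemmas~\ref{lem:box} and~\ref{lem:det} for $X_\sigma$ and
$Y_\sigma$. They do not depend on $q$. We have $Nr\ge1$. If $q$ is large enough,
then $r$ is small enough for both lemmas, $q\ge2C$, and $cRr^{2e}\ge1$ by
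\eqref{eq:parameters}.

For any $\tau\mid\sigma$, the points $x_a^\tau$ lie in $X_\sigma(\CC)$. Let
$k_\gamma$ be the number of components of $y_\gamma^\tau$ within distance $r$ of
the origin. As $\gamma$ varies, each pair $(\gamma(2j-1),\gamma(2j))$ is uniformly
distributed over the ordered pairs of distinct indices. So Lemma~\ref{lem:box}
gives
\[
\frac1{(2R)!}\sum_\gamma k_\gamma\ge R\Big(cr^{2e}-\frac1{2R}\Big)
\ge\frac c2\,Rr^{2e}.
\]
Since $CDN^2r^2=CT/q\le T/2$, Lemma~\ref{lem:det} gives
\[
\log\|\Delta\|(y_\gamma^\tau)\le DR-\tfrac12\,k_\gamma T+CT^{n+1}.
\]
Average over $\gamma$ and $\tau$, and divide by $DR$. By \eqref{eq:parameters},
\[
F_q(\sigma)\le1-\frac c4\,q+C\,n! ,
\]
which proves the claim.

\medskip
The functions $1-F_q$ are nonnegative, and they tend to $+\infty$ at every point by
Claim~\ref{claim:upper}. As $\mu(\Omega)>0$, their integrals tend to $+\infty$ by
Fatou's lemma. As $\mu$ is finite, this contradicts Claim~\ref{claim:lower}.
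\end{proof}

\begin{Theorem}\label{thm:bogomolov}
If $\ov B$ is big and $X$ has dense small points, then $X$ is the translate of an
abelian subvariety of $A_{\ov K}$ by a torsion point.
\end{Theorem}

\begin{proof}
Fix $x\in X(\ov K)$. By \eqref{eq:mass} and Proposition~\ref{prop:coset}, the
irreducible varieties $X-x\subseteq Y$ have the same dimension, so they are equal.
It follows that $Y-Y=X-X=Y$. Thus $Y$ is an abelian subvariety and $X=x+Y$.

Let $\phi:A\to A/Y$ be the quotient map, and let $L'$ be a symmetric ample line
bundle on $A/Y$. For large $a$, the bundle $L^{\otimes a}\otimes(\phi^*L')^{-1}$ is
ample, so $0\le\hat h_{L'}\circ\phi\le a\,\hat h_L$. Since $\phi$ is constant on
$X$, and $X$ has points of arbitrarily small height, we get
$\hat h_{L'}(\phi(x))=0$. The multiples of $\phi(x)$ then have bounded height and
bounded degree, so $\phi(x)$ is torsion by Theorem~\ref{thm:northcott}. Take
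$j\ge1$ with $jx\in Y(\ov K)$. As $Y(\ov K)$ is divisible, $jx=jy$ for some
$y\in Y(\ov K)$. Then $x-y$ is a torsion point and $X=(x-y)+Y$.
\end{proof}

\begin{Corollary}\label{cor:raynaud}
In an abelian variety $A$ over an algebraically closed field $F$ of characteristic
zero, the Zariski closure of a set of torsion points is a finite union of
translates of abelian subvarieties by torsion points.
\end{Corollary}

\begin{proof}
Torsion points are dense in each irreducible component $X$ of the closure. Choose
a finitely generated subfield $K\subseteq F$ over which $A$, $X$ and a symmetric
ample line bundle are defined. Choose a normal projective model $B$ of $K$, and
take every $\ov H_i$ to be the nef and big bundle $\ov G$ of \S\ref{sec:heights}.
The torsion points of $A$ are rational over $\ov K$ and have canonical height zero.
So Theorem~\ref{thm:bogomolov} applies to $X$.
\end{proof}

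\begin{Remark}
The conclusion that $X$ is a coset uses only $\mu(\Omega)>0$, that is, the
positivity of the intersection number of $(H_1)_\QQ,\dots,(H_d)_\QQ$. This is in
accordance with \cite{CM}. Sections of norm less than $1$ are needed only for
Northcott's theorem, which shows that the coset contains a torsion point. For the
geometric height of a function field one has $\mu=0$, and our argument does not
apply.
\end{Remark}

\end{document}
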